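# A short proof of the phase transition for the smallest eigenvalue of heavy-tailed covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Lee and Xu proved that the smallest eigenvalue of a sample covariance matrix with symmetric entries of tail exponent $\alpha\in(2,4)$ passes from Tracy–Widom to Gaussian fluctuations at $\alpha=8/3$. We give a short proof for all $\alpha\in(2,4)$, under weaker hypotheses. Matching many moments replaces the matrix by one in which all but $O(N^{1-\delta})$ rows are exactly Gaussian. Those rows produce the Tracy–Widom law. The others shift the edge by what is, to leading order, a sum of independent variables.

## 1. Introduction

Let $Y=(y_{ij})$ be an $M\times N$ matrix whose entries are independent copies of $y=\Theta/\sqrt N$. Assume that $\Theta$ is symmetric and that
$$
\mathbb E\Theta^2=1,\qquad \mathbb P(|\Theta|>x)\sim\kappa x^{-\alpha}\ \ (x\to\infty),\qquad 2<\alpha<4,\quad \kappa>0. \tag{1}
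$$
Assume $c:=M/N\to c_\infty\in(0,1)$. The case $c_\infty>1$ follows by passing to $\sqrt{N/M}\,Y^T$. Write $\lambda_{\min}$ for the smallest eigenvalue of $YY^T$, and put
$$
\beta=\frac\alpha2,\qquad \omega=-\kappa\,\Gamma(1-\beta)>0,\qquad s_0=1-\sqrt c,\qquad \lambda_-=s_0^2,
$$
$$
a_N=\sqrt c\,s_0^{4/3}M^{-2/3},\qquad \psi(x)=\frac1{\sqrt c}-\frac1{\sqrt c+x}.
$$

**Theorem.** There is a random variable $\mathcal X$ such that, as $N\to\infty$:

(i) $-(\lambda_{\min}-\lambda_--\mathcal X)/a_N\Rightarrow \mathrm{TW}_1$.

(ii) $N^{\alpha/4}(\mathcal X-\mathbb E\mathcal X)/\sigma_\alpha\Rightarrow\mathcal N(0,1)$, where $\sigma_\alpha^2=\omega\,c^{-\alpha/4}s_0^4\,(\beta-1)\Gamma(\beta+1)$.

(iii) $\mathbb E\mathcal X=-N^{1-\beta}\,\omega\,c^{-(\alpha-2)/4}s_0^2\,\Gamma(\beta+1)+o(N^{1-\beta})$.

(iv) The convergences (i) and (ii) hold jointly, with independent limits. In particular, for $\alpha=8/3$,
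$$
-\frac{\lambda_{\min}-\lambda_--\mathbb E\mathcal X}{a_N}\Rightarrow \mathrm{TW}_1+\mathcal N(0,\tilde\sigma^2),\qquad \tilde\sigma^2=\tfrac13\,\omega\,c_\infty^{-1/3}(1-\sqrt{c_\infty})^{4/3}\,\Gamma(\tfrac73),
$$
with independent summands.

(v) $\displaystyle \mathcal X-\mathbb E\mathcal X=\frac{\lambda_-}{N}\sum_{i,j}\big(\psi(y_{ij}^2)-\mathbb E\psi(y^2)\big)+o_P(N^{-\alpha/4})$.

If $\Theta$ has no atoms, $\mathcal X$ can be taken to be a function of $Y$. Otherwise it may use auxiliary randomness.

### Previous results

Bai and Yin [3] proved $\lambda_{\min}-\lambda_-\to0$ under a fourth moment, and Tikhomirov [14] under a second moment. Feldheim and Sodin [9] proved the Tracy–Widom law for symmetric subgaussian entries. Recent work on related transitions [11, 12] concerns sample correlation matrices, a different model.

Statements (i)–(iii) and the critical limit in (iv) form the main theorem of Bao, Lee and Xu [4]. They assume in addition that $\Theta$ has a density, positive at $0$, and that (1) holds with a power rate. Their proof, about a hundred journal pages, is the only one I know. It uses:

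- a left-edge version of the theory of rectangular Dyson Brownian motion;
- optimal local laws and rigidity;
- a mesoscopic central limit theorem;
- three Green function comparisons, two of them at a random spectral parameter.

**Two constants differ from those printed in the arXiv version of [4].** First, the constant $\mathsf c$ in the conclusions of [4] is our $\omega$. It corresponds to the two-sided tail (1), although the hypothesis there is written for $\mathbb P(\Theta>x)$. With that hypothesis read literally, $\omega=2\mathsf c$.

Second, $\sigma_\alpha^2$ and $\tilde\sigma^2$ are printed there with an extra factor $c$ (respectively $c_\infty$). For $\alpha>8/3$ this is immaterial, since $\mathcal X-\mathbb E\mathcal X$ can be rescaled without affecting (i). For $\alpha\le8/3$ the proof below shows that the factor must be removed.

As a check on (v), an infinite entry effectively deletes one row and one column. This moves the edge $(\sqrt N-\sqrt M)^2/N$ by about $\lambda_-/\sqrt{MN}=\lambda_-\psi(\infty)/N$.

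### What is new

The proof uses none of the machinery listed above and no result of [4]. It removes the density and rate assumptions and gives the explicit formula (v). It rests on two observations.

1. The entries below $N^{-\epsilon}$ can be matched, to any fixed number of moments, by a variable that is *exactly Gaussian* except with probability $O(N^{-1-\delta})$. Most rows then become Gaussian, and one Schur complement gives the Tracy–Widom law.
2. At the left edge the two diagonal blocks of the linearized resolvent have opposite signs. Large entries therefore cannot make the resolvent large. Boundedness of the resolvent entries is all that the one Lindeberg replacement needs.

Several devices are borrowed. Moment-matching replacement comes from Tao–Vu [13] and Erdős–Yau–Yin [7]. Conditioning on the large entries and inverting over their clusters comes from Aggarwal [1]; see also [2]. The column deletion in Lemma 2 appears in [4]. Centering at a random edge goes back to Huang–Landon–Yau [10].

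### Tools

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$. Throughout, $N$ is large, $s(\cdot)$ denotes the least singular value, and $F_1$ is the distribution function of $\mathrm{TW}_1$. We quote three results, none of which concerns heavy tails.

**(A) Gaussian singular values** [5, Theorem II.13]. The singular values of an $n\times n'$ standard Gaussian matrix, $n\le n'$, lie in $[\sqrt{n'}-\sqrt n-x,\ \sqrt{n'}+\sqrt n+x]$ with probability at least $1-2e^{-x^2/2}$.

**(B) Large deviations** [6, Lemma 3.8]. Let $q=N^{-\epsilon}$ with $0<\epsilon<1/2$. Let $h,h'$ be independent vectors, each with at most $N$ independent centered coordinates, whose $r$-th absolute moments are at most $C^rq^{r-2}/N$ for $2\le r\le Nq^2$. For a deterministic complex vector $b$ and matrix $B$, w.o.p.
$$
|h^Tb|\le(\log N)^5\big(q\max_i|b_i|+N^{-1/2}\|b\|_2\big),
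$$
$$
|h^TBh-\mathbb E\,h^TBh|+|h^TBh'|\le(\log N)^5\big(q\max_{i,j}|B_{ij}|+N^{-1}\|B\|_{\rm HS}\big).
$$

**(C) Gaussian Tracy–Widom law** (the Gaussian case of Fan–Johnstone [8, Proposition 2.1 and Theorem 2.9(b)], rescaled). Let $W$ be $n\times N$ with independent $\mathcal N(0,t/N)$ entries, where $n\asymp N$ and $t\asymp1$. Let $D$ be deterministic, symmetric and invertible, with $\|D\|\le C$. It may be indefinite. Suppose that
$$
\Phi(m)=\frac tN\Big(\operatorname{Tr}(m+D^{-1})^{-1}-\frac nm\Big)
$$
has a local maximum at $m_*\neq0$, with
$$
|m_*|\le C,\qquad |\Phi''(m_*)|\ge 1/C,\qquad \|(m_*+D^{-1})^{-1}\|\le C.
$$
Put $e=\Phi(m_*)$ and $b_N=\big(t^2|\Phi''(m_*)|/(2N^2)\big)^{1/3}$. Then, for some constant $\tau_0>0$, the smallest eigenvalue $\mu$ of $WDW^T$ in $[e-\tau_0,e+\tau_0]$ satisfies
$$
\mathbb P(e-\mu\le xb_N)\to F_1(x).
$$
For fixed $x$ the convergence is uniform over such data. (In [8], $D$ is diagonal, which is no restriction for Gaussian $W$.)

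We also use the Efron–Stein inequality: if $F$ is a function of independent variables and $F_i$ does not depend on the $i$-th one, then $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$.

## 2. A matrix with mostly Gaussian rows

Set
$$
\epsilon=\frac{\beta-1}{20},\qquad q=N^{-\epsilon},\qquad \delta=\beta-1-\alpha\epsilon,\qquad p_0=(Nq^2)^{-\beta}=N^{-1-\delta},\qquad K=\lceil4/\epsilon\rceil .
$$
Then $\epsilon<1/20$ and $\frac45(\beta-1)<\delta<1$. Integration by parts in (1) gives
$$
\mathbb P(|y|>q)=O(p_0),\qquad \mathbb E[y^2;|y|>q]=O(q^2p_0),
$$
$$
\mathbb E[y^{2r};|y|\le q]\sim p_0q^{2r}\int_0^1\kappa\alpha\,x^{2r-\alpha-1}dx\qquad(r\ge2). \tag{2}
$$

**Lemma 1.** There are $t=1+O(N^{-\delta})$ and a symmetric positive measure $\nu$ on $[-q,q]$, of mass $|\nu|=O(p_0)$, with the following property. Put $p=|\nu|+\mathbb P(|y|>q)$. Then
$$
(1-p)\,\mathcal N(0,t/N)+\nu \tag{3}
$$
has the same moments of orders $0,\dots,2K+1$ as the law of $y$ restricted to $[-q,q]$.

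*Proof.* Choose polynomials $P_r$ with $\int_{1/2}^1P_r(x)x^{2l}dx=\mathbf 1_{r=l}$ for $0\le r,l\le K$. For a constant $x_0\in(0,1/2)$ let
$$
\rho(x)=\kappa\alpha\,x^{-\alpha-1}\mathbf 1_{[x_0,1]}(x)+\sum_{r=2}^Ke_rP_r(x)\mathbf 1_{[1/2,1]}(x).
$$
Let $\nu$ be the symmetrized image of $p_0\rho(x)dx$ under $x\mapsto qx$. Its mass is $O(p_0)$, its second moment is $O(q^2p_0)$, and neither depends on the $e_r$.

The total masses and the odd moments match automatically. Matching second moments determines $t$ and gives $t=1+O(Np_0)$.

For $r\ge2$, matching the moment of order $2r$ determines $e_r$. The Gaussian part contributes $O(N^{-r})$ to this moment, which is $o(p_0q^{2r})$ because $\beta<2$. So by (2),
$$
e_r=\int_0^{x_0}\kappa\alpha\,x^{2r-\alpha-1}dx+o(1).
$$
Since $\alpha<4$, a small fixed $x_0$ makes all the $e_r$ so small that $\rho\ge0$. ∎

Call $y_{ij}$ *large* if $|y_{ij}|>q$. Define $Y'$ by keeping the large entries of $Y$ and replacing each other entry by an independent sample from (3), normalized. Call an entry of $Y'$ *marked* if it is large or was drawn from $\nu$.

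The entries of $Y'$, with their marks, are i.i.d. Each is marked with probability $p=O(p_0)$, and an unmarked entry is $\mathcal N(0,t/N)$. A generic entry $y'$ has $\mathbb Ey'^2=1/N$, and
$$
\mathbb E[y'^2;\text{marked}]=O(p_0),\qquad t-1=-N\,\mathbb E[y'^2;\text{marked}]+O(p_0). \tag{4}
$$

Let $Z$ consist of the $k$ rows of $Y'$ that contain a mark, so $\mathbb Ek=O(N^{1-\delta})$. Let $W$ consist of the other $n=M-k$ rows. Let $\mathcal F$ be generated by the marks and $Z$. Given $\mathcal F$, the entries of $W$ are independent $\mathcal N(0,t/N)$.

**Lemma 2.** W.o.p., $k=O(N^{1-\delta})$, $ZZ^T\ge1-o(1)$, $s(Y')\ge s_0-o(1)$ and $\|W\|\le3$. This also holds conditionally on the large entries, provided there are $O(N^{1-\delta})$ of them.

*Proof.* By Chernoff's bound there are $O(N^{1-\delta})$ marks w.o.p. Deleting the columns that contain marks decreases $ZZ^T$ and $Y'Y'^T$. It leaves Gaussian matrices with $N-o(N)$ columns. Apply (A) with $x=N^{1/4}$ to these and to $W$. ∎

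## 3. The theorem for $Y'$

### 3.1 The random edge

Put $d_0=1-\sqrt c/2$. Let $w=(m,\lambda)$ range over a small square $\mathcal U$ of fixed size centered at $w_0=(\sqrt c\,s_0,\lambda_-)$. At $w_0$ we have $m+\lambda=s_0<d_0$, so we may assume that $m$, $\lambda$ and $d_0-m-\lambda$ are bounded below by a positive constant on $\mathcal U$. Define
$$
g_w(d)=\frac1m-\frac1{m+\lambda}-\frac1{\max(d,d_0)-m-\lambda},\qquad S(w)=\frac1N\operatorname{Tr}g_w(ZZ^T),
$$
$$
\Psi_0(w)=\frac1{m+\lambda}-\frac cm,\qquad \Psi=t(\Psi_0+S),\qquad \bar\Psi=\mathbb E\Psi .
$$
In §3.2, $\Psi(\cdot,\lambda)$ will be the function $\Phi$ of (C). At $w_0$,
$$
\Psi_0=1,\qquad \partial_m\Psi_0=0,\qquad \partial_\lambda\Psi_0=-\frac1{\lambda_-},\qquad \partial_m^2\Psi_0=-\frac2{\sqrt c\,\lambda_-}. \tag{5}
$$

The function $S$ and each of its derivatives are $O(k/N)$ on $\mathcal U$. Hence $\bar\Psi-\Psi_0=O(N^{-\delta})$ in $C^3(\mathcal U)$. By (5), the map $(\Psi_0,\partial_m\Psi_0)$ has invertible Jacobian at $w_0$. The inverse function theorem gives a deterministic point $\bar w=(\bar m,\bar\lambda)=w_0+O(N^{-\delta})$ with
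$$
\bar\Psi(\bar w)=1,\qquad \partial_m\bar\Psi(\bar w)=0 .
$$
Define
$$
L=\bar\lambda-\frac{\Psi(\bar w)-1}{\partial_\lambda\bar\Psi(\bar w)},\qquad \mathcal X=L-\lambda_- .
$$
Then $\mathcal X$ is bounded and $\mathcal F$-measurable, and
$$
\mathbb E\mathcal X=\bar\lambda-\lambda_-,\qquad \mathcal X-\mathbb E\mathcal X=(\lambda_-+o(1))\big(S(\bar w)-\mathbb ES(\bar w)\big). \tag{6}
$$

As functions of $d$, $g_w$ and its first $w$-derivatives are bounded and monotone. By Cauchy interlacing, deleting a row of $Z$ changes their traces by $O(1)$. Efron–Stein over the rows of $Y'$ gives
$$
(\Psi-\bar\Psi)(\bar w)=O_P(N^{-1/2}),\qquad \nabla(\Psi-\bar\Psi)(\bar w)=O_P(N^{-1/2}). \tag{7}
$$

### 3.2 Tracy–Widom fluctuations

**Proposition 3.** For every $x$, $\ \mathbb P\big(s(Y')^2>L-xa_N\mid\mathcal F\big)\to F_1(x)$ in probability.

*Proof.* By Lemma 2 we may assume $k=O(N^{1-\delta})$ and $ZZ^T\ge d_0$. For $0<\lambda<d_0$ put $D_\lambda=(\lambda-Z^TZ)^{-1}$. The Schur complement of the positive block $ZZ^T-\lambda$ in $Y'Y'^T-\lambda$ is
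$$
W\big(I-Z^T(ZZ^T-\lambda)^{-1}Z\big)W^T-\lambda=\lambda\,(WD_\lambda W^T-I).
$$
Therefore
$$
s(Y')^2>\lambda\iff WD_\lambda W^T>I. \tag{8}
$$
The eigenvalues of $Z^TZ$ are those of $ZZ^T$ together with $N-k$ zeros. So for $D=D_\lambda$ the function in (C) is
$$
\Phi(m)=\frac tN\Big(\frac{N-k}{m+\lambda}-\operatorname{Tr}(ZZ^T-m-\lambda)^{-1}-\frac{M-k}m\Big)=\Psi(m,\lambda).
$$

Take $\lambda=L-xa_N$, which is $\mathcal F$-measurable. By (7), both $\lambda-\bar\lambda$ and $\partial_m\Psi(\bar m,\lambda)$ are $O_P(N^{-1/2})$. By (5), $\partial_m^2\Psi\le-1/C$ near $w_0$. So with probability tending to one, $\Phi$ has a local maximum at some $m_*=\bar m+O_P(N^{-1/2})$, and the hypotheses of (C) hold with fixed constants.

By (5), $b_N=(1+o_P(1))\,a_N/\lambda_-$. Taylor expansion at $\bar w$, together with (7) and the definition of $L$, gives
$$
\begin{aligned}
e&=\Psi(\bar w)+\partial_\lambda\bar\Psi(\bar w)(\lambda-\bar\lambda)+O_P(N^{-1})\\
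&=1-xa_N\,\partial_\lambda\bar\Psi(\bar w)+O_P(N^{-1})\;=\;1+(x+o_P(1))\,b_N .
\end{aligned}
$$
Thus (C) yields $\mathbb P(\mu>1\mid\mathcal F)\to F_1(x)$ in probability.

It remains to see that $\mu$ is the smallest eigenvalue of $WD_\lambda W^T$. By Lemma 2 and (8), w.o.p. $WD_{\lambda'}W^T>I$ for some deterministic $\lambda'=\lambda_--o(1)$. Also $\|W\|\le3$ and $\|D_\lambda-D_{\lambda'}\|=o_P(1)$. Hence $WD_\lambda W^T\ge1-o_P(1)$, so with probability tending to one there is no eigenvalue below $e-\tau_0$. Now apply (8). ∎

### 3.3 The edge is a sum of independent variables

Write $g=g_{\bar w}$. This function is bounded and Lipschitz. Since $g_{w_0}(1+x)=\psi(x)$,
$$
g(1+x)=\psi(x)+O(N^{-\delta})\qquad\text{uniformly in }x\ge0. \tag{9}
$$

**Lemma 4.** Let $R=\operatorname{Tr}g(ZZ^T)-\sum_{\text{marked}}\psi(y_{ij}'^2)$. Then $\operatorname{Var}R$ and $\mathbb ER$ are both $o(N^{2-\beta})$.

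*Proof.* For $A\subset\{1,\dots,M\}$ define $Z_A$ and $R_A$ using only the rows of $Y'$ in $A$. Fix $i\notin A$. Let $u\in\mathbb R^N$ be row $i$, and let $J$ be its number of marks. The increment $\Delta=R_{A\cup\{i\}}-R_A$ vanishes unless $J\ge1$, an event of probability $O(N^{-\delta})$. We claim that
$$
\mathbb E\Delta^2=O(N^{-2\delta}). \tag{10}
$$
Given (10), Efron–Stein gives $\operatorname{Var}R=O(N^{1-2\delta})$. Cauchy–Schwarz gives $\mathbb E|\Delta|=O(N^{-3\delta/2})$, so adding the rows one at a time gives $\mathbb ER=O(N^{1-3\delta/2})$. As $3\delta/2>\beta-1$, the lemma follows.

To prove (10), write $\Delta=\Delta_1+\Delta_2$ on $\{J\ge1\}$, where
$$
\Delta_1=g(|u|^2)-\sum_{j\text{ marked}}\psi(u_j^2).
$$

*The term $\Delta_1$.* Always $|\Delta_1|\le CJ$, and $\mathbb E[J^2;J\ge2]\le2(Np)^2=O(N^{-2\delta})$. If $J=1$, with the mark at $j$, then $|u|^2=u_j^2+V$, where $V$ has law $\frac tN\chi^2_{N-1}$. By (9), $|\Delta_1|\le C(N^{-\delta}+|V-1|)$. This case contributes $O\big(N^{-\delta}(N^{-2\delta}+N^{-1})\big)=O(N^{-2\delta})$.

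*The term $\Delta_2$.* By interlacing, $\Delta_2=O(1)$. So by Lemma 2 we may restrict to the event $ZZ^T\ge d_0$. Put $\zeta=\bar m+\bar\lambda$, $Q=(Z_AZ_A^T-\zeta)^{-1}$ and $b=Z_Au$. Block inversion gives
$$
\Delta_2=\frac1{|u|^2-\zeta}-\frac{1+b^TQ^2b}{|u|^2-\zeta-b^TQb}.
$$
The denominators are a diagonal entry and a Schur complement of a matrix that is at least $d_0-\zeta$. So both are at least $d_0-\zeta$.

Let $\Pi$ be the projection onto the row space of $Z_A$. The functions $d/(d-\zeta)$ and $d/(d-\zeta)^2$ are bounded for $d\ge d_0$, so $b^TQb+b^TQ^2b\le C|\Pi u|^2$. Hence $\Delta_2^2\le C|\Delta_2|\le C|\Pi u|^2$.

By symmetry, $\mathbb E[uu^T;J\ge1]$ is a multiple of the identity. The multiple is at most $\mathbb E[y'^2;\text{marked}]+Np\,\mathbb Ey'^2=O(p_0)$. Since $\Pi$ is independent of row $i$,
$$
\mathbb E\big[|\Pi u|^2;J\ge1\big]\le Cp_0\,\mathbb Ek=O(N^{-2\delta}).\qquad∎
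$$

**Proof of (v).** By (6) and Lemma 4,
$$
\mathcal X-\mathbb E\mathcal X=\frac{\lambda_-+o(1)}N\Big(\sum_{\text{marked}}\psi(y_{ij}'^2)-\mathbb E\sum_{\text{marked}}\psi(y_{ij}'^2)\Big)+o_P(N^{-\beta/2}).
$$
This sum differs from $\sum_{i,j}\psi(y_{ij}^2)$ only through the entries drawn from $\nu$ and the non-large entries of $Y$. Each of these two groups contributes variance $o(N^{2-\beta})$, because $\psi(x)\le Cx$ and
$$
\int x^4d\nu+\mathbb E[y^4;|y|\le q]=O(p_0q^4)=o(N^{-\beta}). \tag{11}
$$
The full sum has variance $O(N^{2-\beta})$ by (12) below, so (v) follows. Only the laws of $Y$ and $Y'$, and the fact that they share their large entries, were used.

**Proof of (ii).** Suppose $\phi(0)=0$ and $|\phi'(x)|\le C\min(x,1)$. By (1) and dominated convergence,
$$
N^\beta\,\mathbb E\phi(y^2)=\int_0^\infty\phi'(x)\,N^\beta\,\mathbb P(y^2>x)\,dx=\kappa\beta\int_0^\infty\phi(x)x^{-\beta-1}dx+o(1).
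$$
Euler's beta integral and the identity $\kappa\Gamma(2-\beta)=(\beta-1)\omega$ now give
$$
\mathbb E\psi(y^2)^2\sim N^{-\beta}\omega(\beta-1)\Gamma(\beta+1)\,c^{-1-\beta/2},\qquad
\mathbb E\frac{y^4}{\sqrt c+y^2}\sim N^{-\beta}\omega\,\Gamma(\beta+1)\,c^{(1-\beta)/2}. \tag{12}
$$
Also $(\mathbb E\psi(y^2))^2=O(N^{-2})$. So the main term in (v) has variance $(1+o(1))\sigma_\alpha^2N^{-\beta}$. The variables $\psi(y_{ij}^2)$ are i.i.d. and uniformly bounded, and their total variance tends to infinity. Lindeberg's central limit theorem gives (ii).

**Proof of (iii).** Expanding $\bar\Psi(\bar w)=1$ by means of (5) gives
$$
\frac{\bar\lambda-\lambda_-}{\lambda_-}=t-1+\mathbb ES(\bar w)+O(N^{-2\delta}).
$$
By (4) and Lemma 4, the right side is $N\,\mathbb E[c\psi(y'^2)-y'^2;\text{marked}]+o(N^{1-\beta})$. Since $c\psi(x)-x=-x^2/(\sqrt c+x)$, (6) and (11) give
$$
\mathbb E\mathcal X=-\lambda_-N\,\mathbb E\frac{y^4}{\sqrt c+y^2}+o(N^{1-\beta}).
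$$
By (12), this is (iii).

## 4. From $Y'$ to $Y$

Put $\eta=N^{-9/10}$ and $\ell=N^{-7/10}$. Note that $\ell=o(a_N)$ and $(N\eta)^{-1/2}\le q$.

**Proposition 5.** There is a coupling of $Y$ and $Y'$, with the same large entries, such that $|s(Y)-s(Y')|\le2\ell$ with probability tending to one.

View the large entries as the edges of a bipartite graph on the $M$ rows and $N$ columns. Let $r_0=\lceil2/\delta\rceil$. The expected number of subtrees with $r_0$ edges is $O(N^{r_0+1}p_0^{r_0})=o(1)$. So with probability tending to one, the graph has $O(N^{1-\delta})$ edges and every component has at most $r_0$ vertices. Isolated vertices count as components.

**In this section we condition on the positions and values of the large entries, and assume these two properties.** All estimates are uniform in the conditioning.

Pass from $Y$ to $Y'$ by replacing the non-large entries one at a time. Call the matrices along the way, including $Y$ and $Y'$, *hybrids*. The non-large entries of a hybrid are independent and centered, with common variance $v/N$, where $v=1+o(1)$. They satisfy the moment bound in (B), and w.o.p. they all lie in $[-q,q]$. For a hybrid $X$ put
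$$
H=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad G=(H-z)^{-1},\qquad \Lambda(z)=\max\Big(1,\max_{a,b}|G_{ab}|\Big).
$$
The positive eigenvalues of $H$ are the nonzero singular values of $X$.

**Lemma 6.** There is a constant $\tau\in(0,s_0/2)$ such that $\Lambda(z)\le2/\sqrt c$ w.o.p., uniformly over hybrids and over $z$ with $|\operatorname{Re}z-s_0|\le\tau$ and $\eta\le\operatorname{Im}z\le\tau$.

*Proof.* It suffices to show that for each such $z$, w.o.p.,
$$
\Lambda\le N^{\epsilon/10}\ \Longrightarrow\ \Lambda\le2/\sqrt c. \tag{13}
$$
Indeed, $\Lambda\le1/\tau$ when $\operatorname{Im}z=\tau$. Lower $\operatorname{Im}z$ in steps of size at most $N^{-2}$. Each step changes $\Lambda$ by at most $1$, so (13) and a union bound finish the proof.

*Step 1: block inversion.* Let $T$ be a union of one or two components. Let $G^{(T)}$ and $\Lambda_T$ be the analogues of $G$ and $\Lambda$ for $H$ with the indices in $T$ removed. For $i\in T$ let $h_i=(H_{ib})_{b\notin T}$. Then
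$$
(G_{TT})^{-1}=H_{TT}-z-\big(h_i^TG^{(T)}h_j\big)_{i,j\in T}, \tag{14}
$$
$$
G_{ab}-G^{(T)}_{ab}=-\sum_{i\in T}G_{ai}\,(h_i^TG^{(T)})_b\qquad(a,b\notin T). \tag{15}
$$
The vectors $h_i$ contain no large entries, and they are independent of each other and of $G^{(T)}$. Moreover, $\sum_a|G^{(T)}_{ab}|^2=\operatorname{Im}G^{(T)}_{bb}/\operatorname{Im}z\le\Lambda_T/\eta$. Put $\xi=N^{-\epsilon/2}$. By (B), w.o.p., for all $T,i,j,b$,
$$
|(h_i^TG^{(T)})_b|\le\xi\Lambda_T,\qquad \Big|h_i^TG^{(T)}h_j-\mathbf 1_{i=j}\frac vN\sum_a G^{(T)}_{aa}\Big|\le\xi\Lambda_T .
$$
The sum runs over the vertices $a\notin T$ on the side opposite to $i$.

Assume $\Lambda\le N^{\epsilon/10}$. Then (15) gives $\Lambda_T\le\Lambda+2r_0\xi\Lambda\Lambda_T$. Hence $\Lambda_T\le2\Lambda$ and $G_{aa}-G^{(T)}_{aa}=O(\xi\Lambda^2)$. Let $\gamma_1$ and $\gamma_2$ be the sums of $\frac vNG_{aa}$ over all row vertices and all column vertices, respectively. Then (14) becomes
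$$
(G_{TT})^{-1}=\begin{pmatrix}-(z+\gamma_2)I&B\\B^T&-(z+\gamma_1)I\end{pmatrix}+O(\xi\Lambda^2), \tag{16}
$$
where $B$ is the submatrix of $X$ indexed by $T$.

*Step 2: the traces.* For an isolated row vertex $i$, (16) says $G_{ii}(z+\gamma_2)=-1+O(\xi\Lambda^3)$. The analogue holds for isolated column vertices. Sum these relations. The non-isolated vertices contribute $O(N^{-\delta}\Lambda^2)=o(1)$, so
$$
\gamma_1(z+\gamma_2)=-c+o(1),\qquad \gamma_2(z+\gamma_1)=-1+o(1).
$$
Subtracting gives $\gamma_2=\gamma_1-(1-c)/z+o(1)$. Substituting back,
$$
\gamma_1^2+\Big(z-\frac{1-c}z+o(1)\Big)\gamma_1+c+o(1)=0 .
$$
At $z=s_0$, without the errors, this polynomial is $(\gamma_1-\sqrt c)^2$. So both of its roots are $\sqrt c+O(\sqrt\tau)$. Consequently
$$
-(z+\gamma_2)=\sqrt c+O(\sqrt\tau),\qquad -(z+\gamma_1)=-1+O(\sqrt\tau).
$$

*Step 3: opposite signs.* For **every** real matrix $B$, however large,
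$$
\begin{pmatrix}x_1\\-x_2\end{pmatrix}^{T}\begin{pmatrix}\sqrt c\,I&B\\B^T&-I\end{pmatrix}\begin{pmatrix}x_1\\x_2\end{pmatrix}=\sqrt c\,|x_1|^2+|x_2|^2 .
$$
So the middle matrix has least singular value at least $\sqrt c$. For small $\tau$, (16) gives $\|G_{TT}\|\le2/\sqrt c$. Every pair of indices lies in some $T$, which proves (13). ∎

**Lemma 7.** Let $[a,b]\subset[s_0-\tau,s_0+\tau]$ with $b-a\ge\ell$. For any two hybrids $X$ and $X'$,
$$
\mathbb P\big(X\text{ has a singular value in }[a,b]\big)\le\mathbb P\big(X'\text{ has one in }[a-\ell,b+\ell]\big)+N^{-4}.
$$

*Proof.* Let $\theta$ be the probability density proportional to $\prod_{r=1}^4(x^2+r^2)^{-1}$, and put
$$
f(x)=\int_{(x-b)/\eta}^{(x-a)/\eta}\theta(x')\,dx' .
$$
Then $f\ge0$ everywhere and $f\ge1/3$ on $[a,b]$. Outside $[a-\ell,b+\ell]$ we have $f\le C(\eta/\ell)^7=o(1/N)$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ below $1/6$ and $1$ above $1/3$. Then $\chi(\operatorname{Tr}f(H))$ is $1$ if $X$ has a singular value in $[a,b]$, and $0$ if it has none in $[a-\ell,b+\ell]$. So it suffices to show that each of the at most $N^2$ replacements changes $\mathbb E\chi(\operatorname{Tr}f(H))$ by $O(N^{-8})$.

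Let $\varphi(x)$ be the value of $\chi(\operatorname{Tr}f(H))$ when the entry being replaced, $H_{ij}=H_{ji}$, is set to $x$. By partial fractions, $f'(H)$ is a fixed linear combination of the matrices $\operatorname{Im}G(z)$ at the eight points $a+\mathrm ir\eta$ and $b+\mathrm ir\eta$, $1\le r\le4$. Let $\Lambda_x$ be the maximum of $\Lambda$ over these points. Since
$$
\partial_x\operatorname{Tr}f(H)=2f'(H)_{ij},\qquad \partial_xG=-G(e_ie_j^T+e_je_i^T)G,
$$
we have $|\varphi^{(r)}(x)|\le C_r\Lambda_x^r$.

Always $\Lambda_x\le N$. The resolvent identity gives $\Lambda_x\le\Lambda_{x'}+2|x-x'|\Lambda_x\Lambda_{x'}$. Taking $x'$ to be the actual entry and using Lemma 6, we get $\sup_{|x|\le q}\Lambda_x\le C$ w.o.p.

Expand $\varphi$ at $0$ to order $2K+1$. The coefficients are independent of the entry. By Lemma 1, the Taylor polynomial has the same expectation before and after the replacement. The remainder is $O(q^{2K+2})=O(N^{-8})$ w.o.p. It is always $O((N|x|)^{2K+2})$, so by Cauchy–Schwarz the exceptional event is negligible. ∎

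*Proof of Proposition 5.* We first bound $s(Y)$ from below. By Lemma 2, $s(Y')\ge s_0-o(1)$ w.o.p. Compare each hybrid with $Y'$ by Lemma 7. With probability $1-O(N^{-2})$, no hybrid has a singular value in $[s_0-\tau,s_0-\tau/2]$.

W.o.p., consecutive hybrids differ by at most $2q$ in norm, so the least singular value cannot jump across this interval. Hence $s(Y)>s_0-\tau/2$ with probability $1-O(N^{-2})$.

Combine these lower bounds with Lemma 7 for the intervals $[s_0-\tau,x]$. For all $x\le s_0+\tau$,
$$
\mathbb P(s(Y)\le x)\le\mathbb P(s(Y')\le x+\ell)+N^{-1}, \tag{17}
$$
and the same holds with $Y$ and $Y'$ exchanged.

Now recouple the two matrices, still conditionally on the large entries. Generate $s(Y)$ and $s(Y')$ by applying their quantile functions to one uniform variable. Then sample $Y$, and $Y'$ with its marks, from their conditional laws given these values. For configurations of large entries excluded above, use any coupling.

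By (17), the event $\{s(Y)\le x,\ s(Y')>x+\ell\}$ has probability at most $1/N$, and so does the event with $Y$ and $Y'$ exchanged. Take a union bound over the $O(N^{7/10})$ points $x\in\ell\mathbb Z\cap[0,s_0+\tau]$. With probability tending to one, either $|s(Y)-s(Y')|\le2\ell$ or $s(Y')>s_0+\tau/2$.

Finally, remove the conditioning. The second alternative has vanishing probability, by Proposition 3 and $L=\lambda_-+o_P(1)$. ∎

## 5. End of the proof

Use the coupling of Proposition 5, and let $\mathcal X$ be the variable built from $Y'$ in §3.1. Statements (ii), (iii) and (v) were proved in §3.3.

By Proposition 5, $\lambda_{\min}=s(Y')^2+o_P(a_N)$, so Proposition 3 gives (i). The limit in Proposition 3 holds conditionally on $\mathcal F$, and $\mathcal X$ is $\mathcal F$-measurable. So (i) and (ii) hold jointly, with independent limits. For $\alpha=8/3$ we have $\sigma_\alpha^2N^{-4/3}/a_N^2\to\tilde\sigma^2$, which gives (iv).

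It remains to remove the auxiliary randomness when $\Theta$ has no atoms. The validity of (i)–(v) depends only on the joint law of $\mathcal X$ and the discrete variable
$$
\Xi=\Big(\lfloor N\lambda_{\min}\rfloor,\ \Big\lfloor\sum_{i,j}\psi(y_{ij}^2)\Big\rfloor\Big),
$$
because the rounding causes errors of only $O(1/N)$. Given any value of $\Xi$ of positive probability, the law of $Y$ is atomless. So some measurable function of $Y$ has the required conditional law of $\mathcal X$. Piecing these functions together realizes $\mathcal X$ as a function of $Y$. ∎
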